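\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\cocat}{\mathrm{cocat}}
\newcommand{\wcocat}{\mathrm{wcocat}}
\newcommand{\indcocat}{\mathrm{indcocat}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Cocategory can double in a fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Attaching a cone to a space raises its Lusternik--Schnirelmann category by at most one. The dual assertion is that $\cocat(F)\leq\cocat(E)+1$ for every fibration $F\to E\to B$. We show that this is false for Hovey's cocategory, even when $E$ is a product of Eilenberg--Mac~Lane spaces. For each $n\geq 1$ we construct a fibration of simply-connected spaces with $\cocat(E)=n$ and $\cocat(F)\geq 2n+1$. The obstruction is a secondary Whitehead product, which is evaluated by means of an invariant bilinear form on a Lie ring.
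\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns the behaviour of Lusternik--Schnirelmann cocategory in fibrations. Category has two standard descriptions. Whitehead's asks for a compression of the diagonal into a fat wedge, while Ganea's counts the cones needed to build a space, up to a retract. What ties them together is the fact that attaching a cone raises Whitehead's invariant by at most one.

Both descriptions can be dualized. Ganea~\cite{G} dualized the second and Hovey~\cite{Hov} the first. Further versions are due to Hopkins~\cite{Hop} and Murillo--Viruel~\cite{MV}. The dual of the statement about cones says that passing from the source of a map to its homotopy fibre raises cocategory by at most one. This is built into Ganea's definition. For Hovey's invariant it has, to our knowledge, been an open problem since the invariant was introduced in 1993. We show that it fails, and by an arbitrarily large amount.

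All spaces are pointed and have the homotopy type of $CW$-complexes. We begin with the definitions needed to state the results.
\medskip

\noindent
\textbf{Cocategory}.
Let $X_{1},\ldots,X_{m}$ be spaces and let $[m]=\{1,\ldots,m\}$. The wedges $\bigvee_{i\in I}X_{i}$, for $I\subseteq[m]$, form a cube whose maps collapse wedge summands. The \emph{thin product} is
\[P^{m}(X_{1},\ldots,X_{m})=\holim_{I\subsetneq[m]}\ \bigvee_{i\in I}X_{i}.\]
It receives a canonical map from $\bigvee_{i=1}^{m}X_{i}$. We abbreviate $P^{m}(X,\ldots,X)$ to $P^{m}(X)$.

\begin{definition}[Hovey]
The \emph{cocategory} $\cocat(X)$ is the smallest $n$ such that the fold map $\bigvee_{i=1}^{n+1}X\to X$ extends, up to homotopy, over $P^{n+1}(X)$. The \emph{weak cocategory} $\wcocat(X)$ is the smallest $n$ such that the fold map is null homotopic on the homotopy fibre of $\bigvee_{i=1}^{n+1}X\to P^{n+1}(X)$.
\end{definition}

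As $P^{2}(X)\simeq X\times X$, the spaces of cocategory at most one are the $H$-spaces.

\begin{definition}[Ganea]
The \emph{inductive cocategory} $\indcocat(X)$ is $0$ if $X$ is contractible. It is at most $n+1$ if $X$ is a homotopy retract of the homotopy fibre of a map $E\to B$ with $\indcocat(E)\leq n$.
\end{definition}
\medskip

\noindent
\textbf{Fibrations}.
The problem is whether
\begin{equation}
\label{ineq}
\cocat(F)\leq\cocat(E)+1
\end{equation}
for every homotopy fibration $F\to E\to B$. The closest earlier result points towards a positive answer. Write $\nil(\Omega X)$ for the homotopy nilpotency class of $\Omega X$. Berstein and Ganea~\cite{BG} proved that $\nil(\Omega F)\leq\nil(\Omega E)+1$, and Theriault~\cite{T} proved that $\wcocat(X)=\nil(\Omega X)$ for simply-connected $X$. So for simply-connected spaces the analogue of~(\ref{ineq}) holds for weak cocategory. Our main theorem shows that cocategory itself behaves differently.

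\begin{theorem}
\label{main}
Let $n\geq 1$ and let $p>8n+5$ be a prime. The following hold:
\begin{enumerate}
\item there is a homotopy fibration $F\to E\to B$ with
\[\cocat(E)=n\qquad\mbox{and}\qquad\cocat(F)\geq 2n+1;\]
\item for some $a\geq 1$ there is a homotopy fibration $F\to E\to K(\Z/p^{a},16n+3)$ with
\[\cocat(E)=n\qquad\mbox{and}\qquad\cocat(F)\geq 2n.\]
\end{enumerate}
All of these spaces are simply-connected and have finitely many nonzero homotopy groups, each of which is a finite $p$-group. In both cases $\indcocat(E)\leq n$, and if $n=1$ then $E$ is a product of Eilenberg--Mac~Lane spaces.
\end{theorem}

If $E$ is contractible then $F$ is a loop space and~(\ref{ineq}) holds. Part~(a) shows that~(\ref{ineq}) fails at every positive value of $\cocat(E)$. Part~(b) shows that for $n\geq 2$ it can fail when a single cohomology class is killed.

Inequality~(\ref{ineq}) would have made Ganea's invariant an upper bound for Hovey's. No such bound holds, even up to an additive constant.

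\begin{corollary}
\label{maincor}
For every $n\geq 1$ there is a simply-connected space $F$ with
\[\wcocat(F)\leq\indcocat(F)\leq n+1\qquad\mbox{and}\qquad\cocat(F)\geq 2n+1.\]
\end{corollary}

The proof of Theorem~\ref{main} rests on a secondary operation. A trivalent tree with leaves $x_{1},\ldots,x_{m}$ gives a Lie identity $\sum_{i}[x_{i},T_{i}]=0$, where $T_{i}$ is the bracket read from the tree when it is rooted at the $i^{th}$ leaf. If the $x_{i}$ are homotopy classes and the Whitehead products $T_{i}$ vanish, the identity produces a secondary class $\tau$. Roughly speaking, we show that $p\tau=0$ in a space of cocategory less than $m$, provided each $px_{i}$ is a Whitehead product. Multilinearity alone would call for $m$ factors of $p$ in order to replace all the inputs by Whitehead products. The point is that the thin product requires only one. We then build a Lie ring of class $n$ in which brackets are divisible by $p$, and use an invariant bilinear form to define a fibration in whose fibre $p\tau\neq 0$ for $m=2n+1$.

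Several ingredients come from earlier work. The splitting of a thin product by commuting idempotents is Theriault's~\cite{T}. Lie algebras are turned into spaces by Dwyer's tame homotopy theory~\cite{D}. The classes $\tau$ are analogues of the classes in the third homology of a free nilpotent group found by Igusa and Orr~\cite{IO}, which Massuyeau~\cite{M} described by trees. For class $n$ those classes occur in weights up to $2n+1$, and this accounts for the doubling. The Lie algebra $D$ of Section~\ref{sec:construction} is the central extension of the cone on a quadratic Lie algebra that underlies the noncommutative Weil algebra of Alekseev and Meinrenken~\cite{AM}.
\medskip

The paper has two parts. Part~\ref{part:one} translates cocategory into algebra. The homotopy groups of a thin product are described in Section~\ref{sec:thin}, a Lie model is given in Section~\ref{sec:tame}, and the obstruction is derived in Section~\ref{sec:obstruction}. Part~\ref{part:two} treats the examples. They are constructed in Section~\ref{sec:construction}, the obstruction is evaluated in Section~\ref{sec:evaluation}, and the main results are proved in Section~\ref{sec:proofs}.

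\part{Thin products and Lie algebras.}
\label{part:one}

\section{Two properties of the thin product}
\label{sec:thin}

The first property lets us test cocategory on arbitrary maps into a space.

\begin{lemma}
\label{extend}
If $\cocat(X)<m$ then every map $\bigvee_{i=1}^{m}X_{i}\to X$ extends, up to homotopy, over $P^{m}(X_{1},\ldots,X_{m})$.
\end{lemma}

\begin{proof}
Let $k=\cocat(X)+1$, so $k\leq m$. Partition $[m]$ into $k$ nonempty blocks, and let $Y_{j}$ be the wedge of the spaces $X_{i}$ in the $j^{th}$ block. Restricting the diagram that defines the thin product to unions of blocks gives the first map in the composite
\[P^{m}(X_{1},\ldots,X_{m})\longrightarrow P^{k}(Y_{1},\ldots,Y_{k})\longrightarrow P^{k}(X)\longrightarrow X.\]
The second map is induced by the maps $Y_{j}\to X$, and the third extends the fold map. The composite is the required extension.
\end{proof}

The second property is the form taken on homotopy groups by the loop space splitting in~\cite[Section 2]{T}. We need it after applying a functor to the wedges, so a proof is included.

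Let $\Phi$ be a homotopy functor from $2$-connected spaces to $2$-connected spaces. For $2$-connected spaces $X_{1},\ldots,X_{m}$ put
\[Z_{I}=\Phi\Big(\bigvee_{i\in I}X_{i}\Big),\qquad Z=Z_{[m]},\qquad P=\holim_{I\subsetneq[m]}Z_{I}.\]
Collapsing $X_{i}$ and including the remaining wedge induces an idempotent $\rho_{i}$ on $\pi_{\ast}(Z)$. These idempotents commute. Therefore
\[\theta=(1-\rho_{1})\cdots(1-\rho_{m})\]
is an idempotent with image $\bigcap_{i}\ker\rho_{i}$.

\begin{lemma}
\label{split}
The space $P$ is $2$-connected, and $\pi_{\ast}(Z)\to\pi_{\ast}(P)$ is a surjection whose kernel is the image of $\theta$.
\end{lemma}

\begin{proof}
Call a cube \emph{split} if its edges have sections, and the sections in each direction commute with the edges and sections in the other directions. The cube $\{Z_{I}\}$ is split. Taking homotopy fibres in one direction gives a split cube of one dimension less, and the homotopy groups of its vertices are the kernels of the maps in that direction. By induction, the homotopy groups of the total fibre map isomorphically onto $\bigcap_{i}\ker\rho_{i}$. The total fibre is the homotopy fibre of $Z\to P$, so the long exact sequence gives the assertion about homotopy groups.

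It remains to see that $P$ is path-connected. We prove this by induction on $m$, for any split cube of path-connected spaces. If $m=1$ then $P=Z_{\emptyset}$. Otherwise $P$ is the homotopy pullback of $Z_{[m-1]}\to P'\leftarrow P''$, where $P'$ and $P''$ are the homotopy limits of $Z_{I}$ and $Z_{I\cup\{m\}}$ over $I\subsetneq[m-1]$. All three spaces are path-connected. The map $P''\to P'$ has a section, so it is onto on fundamental groups. Hence $P$ is path-connected.
\end{proof}

\section{A Lie model for the thin product}
\label{sec:tame}

A \emph{dgl} is a differential graded Lie algebra over $\Z$, concentrated in degrees at least $2$, with differential of degree $-1$. A \emph{free extension} of a dgl $A$ is obtained by freely adjoining generators to $A$ and extending the differential. A \emph{free} dgl is a free extension of $0$.

Every map $A\to L$ factors as a free extension $A\to Q$ followed by a surjection $q\colon Q\to L$ with acyclic kernel. To construct $Q$, proceed by degree. At stage $k$, consider the group of pairs $(u,v)$ in which $u$ is a cycle of degree $k-1$ in the part already built, $v\in L_{k}$, and $q(u)=dv$. For each pair in a generating set, adjoin a generator with boundary $u$ and image $v$. If $A=0$ and $L$ is finitely generated in each degree, then $Q$ can be taken to be finitely generated in each degree.

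For $j\geq 0$, let $R_{j}\subseteq\Q$ be obtained from $\Z$ by inverting the primes $\ell$ with $2\ell-3\leq j$. A $2$-connected space $X$ is \emph{tame} if each $\pi_{3+j}(X)$ is an $R_{j}$-module, and a dgl $L$ is \emph{tame} if each $H_{2+j}(L)$ is an $R_{j}$-module. A map is a \emph{tame equivalence} if it induces isomorphisms on all the groups $\pi_{3+j}\otimes R_{j}$, respectively $H_{2+j}\otimes R_{j}$. We use the following results of~\cite{D}.

\begin{theorem}[Dwyer]
\label{Dwyer}
The following hold:
\begin{enumerate}
\item every $2$-connected space $X$ has a natural tame equivalence $X\to X_{t}$ to a tame space, and tame equivalences induce bijections on homotopy classes of maps into tame spaces;
\item dgls form a model category whose weak equivalences are the tame equivalences; free extensions are cofibrations, and a surjection of tame dgls with tame kernel is a fibration, so tame dgls are fibrant;
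\item a chain of Quillen equivalences identifies the homotopy theory of dgls with that of $2$-connected spaces and tame equivalences, and if $L$ corresponds to $X$ then there are natural isomorphisms
\[H_{2+j}(L)\otimes R_{j}\cong\pi_{3+j}(X)\otimes R_{j}.\]
\end{enumerate}
\end{theorem}

Write $|L|$ for the tame space corresponding to a dgl $L$.

Let $A_{1},\ldots,A_{m}$ be free dgls. Let $W_{I}$ be the coproduct of the $A_{i}$ for $i\in I$, and let $W=W_{[m]}$. Let $\rho_{i}$ be the idempotent on $W$ that sends $A_{i}$ to zero and fixes the other factors. As before, $\theta=\prod_{i}(1-\rho_{i})$ is an idempotent chain map, and its image is the differential ideal
\[N=\bigcap_{i=1}^{m}\ker\rho_{i}.\]
The map $\theta$ fixes an iterated bracket of generators if every $A_{i}$ contributes a letter, and annihilates it otherwise. So $N$ is spanned by the brackets that involve all of $A_{1},\ldots,A_{m}$.

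\begin{proposition}
\label{model}
Let $X_{i}=|A_{i}|$. Under Theorem~\ref{Dwyer}, the quotient map $W\to W/N$ corresponds to $\bigvee_{i=1}^{m}X_{i}\to P^{m}(X_{1},\ldots,X_{m})$.
\end{proposition}

\begin{proof}
The cube $\{W_{I}\}$ is the coproduct of $m$ cubes, the $i^{th}$ of which has $A_{i}$ at the sets containing $i$ and $0$ elsewhere. This is a homotopy coproduct since the $A_{i}$ are cofibrant. The cube of wedges is formed from the $X_{i}$ in the same way, so the two cubes correspond.

Let $P$ be the homotopy limit of the spaces $(\bigvee_{i\in I}X_{i})_{t}$ for $I\subsetneq[m]$. Apply Lemma~\ref{split} to the identity functor and to $X\mapsto X_{t}$. It shows that $P$ is tame and that $P^{m}(X_{1},\ldots,X_{m})\to P$ is a tame equivalence.

The projections $W\to W_{I}$ for $I\subsetneq[m]$ factor compatibly through $W/N$. Hence $|W|\to P$ factors through a map $|W/N|\to P$. As $N$ is the image of the idempotent chain map $\theta$, the map $\pi_{\ast}(|W|)\to\pi_{\ast}(|W/N|)$ is onto with kernel the image of $\theta$. By Lemma~\ref{split} the same is true of $\pi_{\ast}(|W|)\to\pi_{\ast}(P)$. Thus $|W/N|\to P$ is a homotopy equivalence.
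\end{proof}

\begin{corollary}
\label{criterion}
Let $L$ be a tame dgl. The following hold:
\begin{enumerate}
\item if all brackets of length $m$ vanish in $L$, then $\cocat(|L|)<m$;
\item if $\cocat(|L|)<m$, then any map $f\colon W\to L$, with $W$ as above, extends to a map $\mu\colon Q\to L$, where $Q$ is a free extension of $W$ that has an acyclic differential ideal $K$ containing $N$.
\end{enumerate}
\end{corollary}

\begin{proof}
For part~(a), take every $A_{i}$ to be a free dgl with a quasi-isomorphism to $L$. The resulting map $W\to L$ corresponds to the fold map. It annihilates $N$, which is spanned by brackets of length at least $m$. By Proposition~\ref{model} and Theorem~\ref{Dwyer}~(a), the fold map extends over $P^{m}(|L|)$.

For part~(b), factor $W\to W/N$ as a free extension $W\to Q$ followed by a surjection with acyclic kernel $K$. Then $N\subseteq K$. By Lemma~\ref{extend} and Proposition~\ref{model}, $f$ extends over $Q$ in the homotopy category. Now $W\to Q$ is a cofibration between cofibrant objects and $L$ is fibrant, so the homotopy extension property gives a strict extension $\mu$.
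\end{proof}

\section{An obstruction to small cocategory}
\label{sec:obstruction}

Fix $m\geq 2$. In the free Lie algebra on generators $x_{1},\ldots,x_{m}$ of even degree, let
\[T_{1}=[x_{2},[x_{3},\ldots,[x_{m-1},x_{m}]\ldots]],\]
where $T_{1}=x_{2}$ if $m=2$. A symmetric bilinear form on an evenly graded Lie algebra is \emph{invariant} if $\langle[u,v],w\rangle=\langle u,[v,w]\rangle$.

\begin{lemma}
\label{tree}
There are iterated brackets $T_{2},\ldots,T_{m}$, where $T_{i}$ involves each $x_{j}$ with $j\neq i$ exactly once and does not involve $x_{i}$, such that:
\begin{enumerate}
\item $\sum_{i=1}^{m}[x_{i},T_{i}]=0$;
\item after any substitution into an evenly graded Lie algebra with an invariant form, $\langle x_{i},T_{i}\rangle=\langle x_{1},T_{1}\rangle$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider ordered pairs of iterated brackets that between them use each letter once. A pair $([u,v],w)$ may be replaced by the two pairs $(u,[v,w])$ and $(v,[w,u])$. We have
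\begin{gather*}
[[u,v],w]=[u,[v,w]]+[v,[w,u]],\\
\langle[u,v],w\rangle=\langle u,[v,w]\rangle=\langle v,[w,u]\rangle.
\end{gather*}
Start with $(T_{1},x_{1})$ and repeat until each first entry is a single letter. The result is one pair $(x_{i},T_{i})$ for each $i\geq 2$. The first identity gives $[T_{1},x_{1}]=\sum_{i\geq 2}[x_{i},T_{i}]$, which is part~(a). The second gives part~(b).
\end{proof}

When $x_{1},\ldots,x_{m}$ are cycles in a dgl, we also write $T_{i}$ for the cycles obtained by substitution.

\begin{proposition}
\label{obstruction}
Let $L$ be a tame dgl with $\cocat(|L|)<m$ and let $p$ be an integer. Suppose that for $1\leq i\leq m$ there are cycles $x_{i},y_{i},z_{i}$ of even degree and elements $e_{i}$ in $L$ with
\begin{equation}
\label{input}
de_{i}=px_{i}-[y_{i},z_{i}].
\end{equation}
Then there are elements $\alpha_{i},\beta_{i},\xi\in L$ such that
\begin{equation}
\label{output}
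\begin{gathered}
d\alpha_{i}=[y_{i},T_{i}],\qquad d\beta_{i}=[z_{i},T_{i}],\\
d\xi=\sum_{i=1}^{m}\big([e_{i},T_{i}]+[y_{i},\beta_{i}]-[z_{i},\alpha_{i}]\big).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Let $A_{i}$ be the free dgl on symbols $x_{i},y_{i},z_{i},e_{i}$, where the first three are cycles and $de_{i}$ is given by~(\ref{input}). Apply Corollary~\ref{criterion}~(b) to the evident map $W\to L$. It suffices to solve~(\ref{output}) in $Q$, since a solution can be carried to $L$ by $\mu$.

The cycles $[y_{i},T_{i}]$ and $[z_{i},T_{i}]$ involve every $A_{j}$, so they lie in $N\subseteq K$. As $K$ is acyclic, we can choose $\alpha_{i}$ and $\beta_{i}$ in $K$. Let $\zeta$ be the right side of the last equation in~(\ref{output}). Then $\zeta\in K$, because $[e_{i},T_{i}]\in N$ and $K$ is an ideal. By the Jacobi identity and Lemma~\ref{tree}~(a),
\[d\zeta=\sum_{i=1}^{m}\big(p[x_{i},T_{i}]-[[y_{i},z_{i}],T_{i}]+[y_{i},[z_{i},T_{i}]]-[z_{i},[y_{i},T_{i}]]\big)=0.\]
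Therefore $\zeta=d\xi$ for some $\xi\in K$.
\end{proof}

\part{The examples.}
\label{part:two}

\section{Construction of the fibrations}
\label{sec:construction}

Fix $n\geq 1$, a prime $p>8n+5$, and $\epsilon\in\{0,1\}$. Put
\[m=2n+\epsilon.\]
The case $\epsilon=1$ will give part~(a) of Theorem~\ref{main}, and $\epsilon=0$ will give part~(b).

Call a dgl \emph{small} if its homology groups are finite $p$-groups that vanish outside degrees $4,\ldots,8m+2$. Since $2p-3>8m$, the prime $p$ is not inverted in $R_{j}$ for $j\leq 8m$. So small dgls are tame.

\begin{lemma}
\label{fibration}
A short exact sequence $0\to L'\to L\to L''\to 0$ of small dgls gives a homotopy fibration $|L'|\to|L|\to|L''|$.
\end{lemma}

\begin{proof}
By Theorem~\ref{Dwyer}, $|L'|$ is the homotopy fibre of $|L|\to|L''|$ among tame spaces. The ordinary homotopy fibre is $2$-connected, and its homotopy groups are finite $p$-groups in degrees at most $8m+3$. It is therefore tame, so the two fibres agree.
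\end{proof}

Let $t$ have degree $4$. Using the cross product and dot product on $\Z^{3}$, define
\[\h=\bigoplus_{i=1}^{2m-1}\Z^{3}t^{i},\qquad[ut^{i},vt^{j}]=(u\times v)t^{i+j},\]
where the bracket is zero if $i+j\geq 2m$. Let $\langle ut^{i},vt^{j}\rangle$ be $u\cdot v$ if $i+j=2m$, and $0$ otherwise. Then $\h$ is an evenly graded Lie ring with an invariant symmetric form.

Let $\h_{\Q}=\h\otimes\Q$, let $s$ raise degrees by one, and let $c$ have degree $8m+2$. Define
\[D=\h_{\Q}\oplus s\h_{\Q}\oplus\Q c.\]
Here $\h_{\Q}$ is a subalgebra of cycles, $c$ is a central cycle, and for $a,b\in\h_{\Q}$,
\[d(sa)=a,\qquad[a,sb]=[sa,b]=s[a,b],\qquad[sa,sb]=\langle a,b\rangle c.\]
This is a dgl. Graded antisymmetry for $[sa,sb]$ is the symmetry of the form, the Jacobi identity for one element of $\h_{\Q}$ and two of $s\h_{\Q}$ is its invariance, and the Leibniz rule for $[sa,sb]$ says that $[a,sb]-[sa,b]=0$. The other identities are immediate. The three summands of $D$ lie in degrees congruent to $0$, $1$ and $2$ modulo $4$, respectively.
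\medskip

\noindent
\textbf{The total space}.
For $0\leq j\leq n$ consider the sub-dgl
\[C_{j}=p\h\oplus p^{j+1}s\h\subseteq D/\Q c.\]
Its homology is $p\h/p^{j+1}\h$, so it is small. Define $E=|C_{n}|$.

\begin{lemma}
\label{total}
We have $\cocat(E)=n$ and $\indcocat(E)\leq n$. If $n=1$ then $E$ is a product of Eilenberg--Mac~Lane spaces.
\end{lemma}

\begin{proof}
Give $\mathfrak{n}=p\h/p^{n+1}\h$ the zero differential. The projection $C_{n}\to\mathfrak{n}$ is a quasi-isomorphism, so $E\simeq|\mathfrak{n}|$. Brackets of length $n+1$ vanish in $\mathfrak{n}$, so $\cocat(E)\leq n$ by Corollary~\ref{criterion}~(a).

Suppose that $\cocat(E)<n$. Apply Corollary~\ref{criterion}~(b) to $n$ factors, each free on one cycle. It shows that every bracket of length $n$ in $\mathfrak{n}$ is a boundary, and hence zero. Let $\mathbf{i},\mathbf{j},\mathbf{k}$ be the standard basis of $\Z^{3}$. Bracketing $p\mathbf{i}t$ with $p\mathbf{k}t$ a total of $n-1$ times gives $\pm p^{n}\mathbf{i}t^{n}$ or $\pm p^{n}\mathbf{j}t^{n}$, and these are nonzero in $\mathfrak{n}$. Thus $\cocat(E)=n$.

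Next, $C_{j}$ is a differential ideal in $C_{j-1}$, with small quotient $p^{j}s\h/p^{j+1}s\h$. By Lemma~\ref{fibration}, $|C_{j}|$ is the homotopy fibre of a map out of $|C_{j-1}|$. As $C_{0}$ is acyclic, $\indcocat(E)\leq n$.

Finally, if $n=1$ then $\mathfrak{n}$ is abelian, so it is a finite product of dgls each concentrated in one degree. These correspond to Eilenberg--Mac~Lane spaces.
\end{proof}

\noindent
\textbf{The base and the fibre}.
Choose a free dgl $M$, finitely generated in each degree, with a surjection $q\colon M\to C_{n}$ having acyclic kernel. The free rational dgl $M_{\Q}=M\otimes\Q$ is acyclic, since $H_{\ast}(C_{n})$ is finite. So $0\to M_{\Q}$ is a trivial cofibration in Quillen's model category of rational dgls~\cite{Q}, in which the surjection $D\to D/\Q c$ is a fibration. Hence $q\otimes\Q$ lifts to a map of dgls
\[\sigma\colon M_{\Q}\longrightarrow D.\]
We also write $\sigma$ for its composite with $M\to M_{\Q}$. This composite takes values in
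\[\widetilde{C}=p\h\oplus p^{n+1}s\h\oplus\Q c.\]
Define
\begin{equation}
\label{ideal}
J=p\h\oplus p^{n+1+\epsilon}s\h\oplus p^{m+2}\Z_{(p)}c.
\end{equation}
This is a differential ideal of $\widetilde{C}$, because
\[[p\h,p^{n+1}s\h]\subseteq p^{n+2}s\h\qquad\mbox{and}\qquad[p^{n+1}s\h,p^{n+1+\epsilon}s\h]\subseteq p^{2n+2+\epsilon}\Z c=p^{m+2}\Z c.\]
Let $L_{F}$ and $L_{B}$ be the kernel and the image of the map $M\to\widetilde{C}/J$ induced by $\sigma$. In particular,
\begin{equation}
\label{inJ}
\sigma(L_{F})\subseteq J.
\end{equation}
Put $F=|L_{F}|$ and $B=|L_{B}|$.

\begin{lemma}
\label{base}
The dgls $L_{F}$ and $L_{B}$ are small, and there is a homotopy fibration $F\to E\to B$. If $\epsilon=0$ then $B\simeq K(\Z/p^{a},8m+3)$ for some $a\geq 0$.
\end{lemma}

\begin{proof}
The quotient $\widetilde{C}/J$ is $p$-primary torsion and lies in degrees $5,\ldots,8m+2$. As $M$ is finitely generated in each degree, $L_{B}$ is a finite $p$-group in that range of degrees. The homology sequence of $0\to L_{F}\to M\to L_{B}\to 0$ now shows that $L_{F}$ is small, and Lemma~\ref{fibration} applies. If $\epsilon=0$ then $L_{B}$ is a finite subgroup of $\Q c/p^{m+2}\Z_{(p)}c$. It is therefore cyclic and concentrated in degree $8m+2$.
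\end{proof}

We now produce the elements to which Proposition~\ref{obstruction} will be applied.

\begin{lemma}
\label{elements}
For $1\leq i\leq m$, the dgl $L_{F}$ contains cycles $x_{i}$ of degree $8$, cycles $y_{i},z_{i}$ of degree $4$, and elements $e_{i}$ satisfying~\textup{(\ref{input})}, such that
\[\sigma(e_{i})=0\qquad\mbox{and}\qquad\langle\sigma(x_{i}),\sigma(T_{i})\rangle=p^{m}.\]
\end{lemma}

\begin{proof}
Let $u_{m}=\mathbf{i}$, let $u_{i}=\mathbf{k}$ for $1<i<m$, and let
\[u_{1}=u_{2}\times(u_{3}\times\cdots\times(u_{m-1}\times u_{m})\cdots).\]
Each $u_{i}$ is a standard basis vector up to sign, so $u_{i}=v_{i}\times w_{i}$ for some $v_{i},w_{i}\in\Z^{3}$. As $q$ is a surjection with acyclic kernel, there are cycles $x_{i},y_{i},z_{i}\in M$ with
\[q(x_{i})=pu_{i}t^{2},\qquad q(y_{i})=pv_{i}t,\qquad q(z_{i})=pw_{i}t.\]
The cycle $px_{i}-[y_{i},z_{i}]$ lies in $\ker q$, so it equals $de_{i}$ for some $e_{i}\in\ker q$.

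Outside degree $8m+2$ the maps $\sigma$ and $q$ agree. Hence $\sigma(e_{i})=0$, and $\sigma$ sends $x_{i},y_{i},z_{i}$ into $p\h\subseteq J$. So all these elements lie in $L_{F}$. Finally, $\sigma(T_{1})=p^{m-1}u_{1}t^{2m-2}$, which gives $\langle\sigma(x_{1}),\sigma(T_{1})\rangle=p^{m}$. The remaining values follow from Lemma~\ref{tree}~(b).
\end{proof}

\section{Evaluation of the obstruction}
\label{sec:evaluation}

In this section we work in the acyclic dgl $M_{\Q}$, with the elements of Lemma~\ref{elements}. The aim is to compute $\sigma(\xi)$ for an arbitrary solution of~(\ref{output}).

Let $\zeta\in M_{\Q}$ be a cycle of degree $8m+1$. Choose $\xi$ with $d\xi=\zeta$ and define $\lambda(\zeta)\in\Q$ by
\[\sigma(\xi)=\lambda(\zeta)c.\]
Two choices of $\xi$ differ by a cycle, hence by a boundary, and $D$ is zero in degree $8m+3$. So $\lambda$ is well defined and linear.

\begin{lemma}
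\label{rules}
The following hold:
\begin{enumerate}
\item if $a$ and $u$ are cycles with $|a|\equiv 0\pmod 4$ and $|a|+|u|=8m+1$, then $\lambda([a,u])=0$;
\item if $|u|\equiv|v|\equiv 1\pmod 4$ and $|u|+|v|=8m+2$, then
\[\lambda(d[u,v])=\langle\sigma(du),\sigma(dv)\rangle.\]
\end{enumerate}
\end{lemma}

\begin{proof}
For part~(a), write $u=dw$, so that $[a,u]=d[a,w]$. As $|w|\equiv 2\pmod 4$, the element $\sigma(w)$ is central, and therefore $\sigma([a,w])=0$.

For part~(b), $\sigma(u)$ and $\sigma(v)$ lie in $s\h_{\Q}$ for degree reasons. Hence $\sigma(u)=s\sigma(du)$ and $\sigma(v)=s\sigma(dv)$, giving $\sigma([u,v])=\langle\sigma(du),\sigma(dv)\rangle c$.
\end{proof}

Choose $\nu_{i}\in M_{\Q}$ with $d\nu_{i}=T_{i}$, and define
\[\tau=\sum_{i=1}^{m}[x_{i},\nu_{i}].\]
By Lemma~\ref{tree}~(a), $\tau$ is a cycle. Its degree is $8m+1$.

\begin{lemma}
\label{tau}
We have $\lambda(\tau)=p^{m}$.
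\end{lemma}

\begin{proof}
Choose $\bar{x}_{i}\in M_{\Q}$ with $d\bar{x}_{i}=x_{i}$, and let $\tau'=\sum_{i}[\bar{x}_{i},T_{i}]$. Since $d[\bar{x}_{i},\nu_{i}]=[x_{i},\nu_{i}]-[\bar{x}_{i},T_{i}]$, the element $\tau'$ is a cycle, and Lemma~\ref{rules}~(b) gives
\begin{equation}
\label{difference}
\lambda(\tau)-\lambda(\tau')=\sum_{i=1}^{m}\langle\sigma(x_{i}),\sigma(T_{i})\rangle=mp^{m}.
\end{equation}

To compute $\lambda(\tau')$, pass to the free rational dgl on symbols $x_{i},\bar{x}_{i}$ with $d\bar{x}_{i}=x_{i}$. Let $h$ be the derivation of degree $1$ with $h(x_{i})=\bar{x}_{i}$ and $h(\bar{x}_{i})=0$. Then $dh+hd$ is multiplication by bracket length. In this dgl, $T_{i}$ is a cycle of length $m-1$, and $\tau'$ is a cycle of length $m$ by Lemma~\ref{tree}~(a). Therefore
\[dh(T_{i})=(m-1)T_{i}\qquad\mbox{and}\qquad m\tau'=dh(\tau')=-\sum_{i=1}^{m}d[\bar{x}_{i},h(T_{i})].\]
Map these identities to $M_{\Q}$ and apply Lemma~\ref{rules}~(b). We obtain
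\[m\lambda(\tau')=-\sum_{i=1}^{m}\langle\sigma(x_{i}),(m-1)\sigma(T_{i})\rangle=-m(m-1)p^{m}.\]
So $\lambda(\tau')=-(m-1)p^{m}$, and the lemma follows from~(\ref{difference}).
\end{proof}

\begin{proposition}
\label{value}
Every solution $\alpha_{i},\beta_{i},\xi$ of~\textup{(\ref{output})} in $M_{\Q}$ satisfies $\sigma(\xi)=p^{m+1}c$.
\end{proposition}

\begin{proof}
The elements $\alpha'_{i}=\alpha_{i}-[y_{i},\nu_{i}]$ and $\beta'_{i}=\beta_{i}-[z_{i},\nu_{i}]$ are cycles. By the Jacobi identity,
\[[y_{i},\beta_{i}]-[z_{i},\alpha_{i}]=[[y_{i},z_{i}],\nu_{i}]+[y_{i},\beta'_{i}]-[z_{i},\alpha'_{i}].\]
By~(\ref{input}),
\[d[e_{i},\nu_{i}]=p[x_{i},\nu_{i}]-[[y_{i},z_{i}],\nu_{i}]-[e_{i},T_{i}].\]
Substituting both identities into~(\ref{output}) gives
\[d\xi=p\tau-\sum_{i=1}^{m}d[e_{i},\nu_{i}]+\sum_{i=1}^{m}\big([y_{i},\beta'_{i}]-[z_{i},\alpha'_{i}]\big).\]
Now $\lambda$ vanishes on the first sum because $\sigma(e_{i})=0$, and it vanishes on the second by Lemma~\ref{rules}~(a). Hence $\lambda(d\xi)=p\lambda(\tau)=p^{m+1}$ by Lemma~\ref{tau}.
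\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the homotopy fibration $F\to E\to B$ of Lemma~\ref{base}. The three spaces come from small dgls, so they are simply-connected and have finitely many nonzero homotopy groups, all finite $p$-groups. The other assertions about $E$ are in Lemma~\ref{total}.

Suppose that $\cocat(F)<m$. Apply Proposition~\ref{obstruction} to the elements of Lemma~\ref{elements}, obtaining a solution $\alpha_{i},\beta_{i},\xi$ of~(\ref{output}) in $L_{F}$. Its image in $M_{\Q}$ is also a solution, so Proposition~\ref{value} gives $\sigma(\xi)=p^{m+1}c$. On the other hand, (\ref{ideal}) and~(\ref{inJ}) give $\sigma(\xi)\in p^{m+2}\Z_{(p)}c$. This is a contradiction. Therefore
\[\cocat(F)\geq m=2n+\epsilon.\]
Taking $\epsilon=1$ proves part~(a). Taking $\epsilon=0$ gives $B\simeq K(\Z/p^{a},16n+3)$. Here $a\geq 1$, since $F$ and $E$ have different cocategories. This proves part~(b).
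\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
Let $F$ be the fibre in Theorem~\ref{main}~(a), so that $\cocat(F)\geq 2n+1$. As $\indcocat(E)\leq n$, we have $\indcocat(F)\leq n+1$. Ganea~\cite{G} proved that $\nil(\Omega F)\leq\indcocat(F)$, and $\wcocat(F)=\nil(\Omega F)$ by~\cite{T} because $F$ is simply-connected.
\end{proof}

\begin{remark}
The examples are rationally contractible, and the argument depends on separating $p^{m+1}$ from $p^{m+2}$. It does not decide whether~(\ref{ineq}) holds for rational spaces. Nor do we claim that $2n+1$ is the largest value that $\cocat(F)$ can take when $\cocat(E)=n$.
\end{remark}

\end{document}
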